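# An elementary proof of Roy's theorem on approximation by cubic algebraic integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy proved that some transcendental real number $\xi$ satisfies $|\xi-\alpha|\gg H(\alpha)^{-(3+\sqrt5)/2}$ for all algebraic integers $\alpha$ of degree at most 3. We give a short proof from scratch, with an explicit constant. The inequality comes from a congruence modulo the square of a Markoff number and the reciprocity law for modular inverses. We also show that Schmidt's theorem is not needed for the transcendence of $\xi$.

## 1. Introduction

Let $\gamma=(1+\sqrt5)/2$, so that $\gamma^2=\gamma+1$. The height $H(P)$ of a polynomial is the largest absolute value of its coefficients. The height $H(\alpha)$ of an algebraic number is the height of its minimal polynomial over $\mathbf Z$. We write $\|t\|$ for the distance from $t$ to the nearest integer.

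Define the Markoff numbers $1,1,2,5,29,433,37666,\dots$ by
$$q_0=q_1=1,\qquad q_2=2,\qquad q_{k+3}=3q_{k+1}q_{k+2}-q_k,$$
and put
$$\xi=\sum_{k\ge1}(-1)^{k-1}\frac{q_{k-1}}{q_kq_{k+1}}=\frac1{1\cdot2}-\frac1{2\cdot5}+\frac2{5\cdot29}-\frac5{29\cdot433}+\cdots=0.41339\ldots$$

**Theorem.** *The number $\xi$ is transcendental, and every algebraic integer $\alpha\in\mathbf C$ of degree at most 3 satisfies*
$$|\xi-\alpha|\ge10^{-11}H(\alpha)^{-\gamma^2}.$$

### Previous results

Davenport and Schmidt [2] showed that every real number that is neither rational nor quadratic lies within $O(H(\alpha)^{-\gamma^2})$ of infinitely many algebraic integers $\alpha$ of degree at most 3. Roy [6, Theorem 1.1] proved that this is optimal for certain transcendental numbers. The theorem above contains that result.

Roy's proof has the following parts.

- (a) Construct suitable *extremal numbers* from sequences of symmetric matrices, using the theory developed in [5]. This gives integers $q_k$ with $q_{k+1}\asymp q_k^\gamma$ and $\|q_k\xi\|,\|q_k\xi^2\|\ll1/q_k$.
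- (b) Show by matrix identities that $\|q_k\xi^3\|$ converges along each residue class of $k$ modulo 3.
- (c) Show that the three limits are nonzero, using a separate lower bound [5, Proposition 9.2].
- (d) Deduce the inequality [5, Proposition 9.1].
- (e) Obtain transcendence from Schmidt's subspace theorem.

Roy and Zelo [9] gave a second proof, with extensions to higher degrees, for the Markoff extremal numbers of [8]. They follow the same plan. For step (c), which they call the most delicate one, they use auxiliary quadratic polynomials and gcd estimates to show that the limits are irrational. I know of no proof that departs from this plan.

### What is new

1. **Steps (b) and (c) are replaced by a formula.** Lemma 2 shows that
$$q_k\xi^3\equiv\pm\frac{2\,\overline{q_{k-2}}}{q_{k-1}}+O(1/q_k)\pmod 1,$$
where the bar denotes an inverse modulo $q_{k-1}$. Reciprocity keeps this fraction more than $1/500$ away from the integers (Lemma 3). There are no accumulation points to study, and the constant comes out explicitly.
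2. **Step (a) is reduced to short inductions on integers.** We use no matrices, continued fractions or theory of extremal numbers.
3. **Step (e) becomes elementary.** The tails of the series for $\xi$ are values of a function that satisfies a functional equation of Mahler's type. This lets us replace Schmidt's theorem by linear algebra and the fact that a nonzero algebraic integer has norm at least 1 in absolute value.

Sections 2 and 3 prove the inequality. With Schmidt's theorem, which the earlier proofs also use, the few lines of Section 4 finish the proof. Section 5 is an alternative to Section 4 that quotes no Diophantine result at all.

### What is borrowed

The choice of $\xi$ comes from Roy's Markoff extremal numbers [8, 9]. The congruences of Lemma 1 are classical in Markoff theory; see [1, Chapter II]. The final step of Section 3 is Roy's step (d), in the form of [7, §6]. A precursor of Lemma 2 is the result in [9, §4] that the limits in (b) have convergents with denominators $q_j$ or $q_j/2$. Section 5 adapts Mahler's method [3, 4]. None of these results is assumed below.

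## 2. The partial sums of the series

Any three consecutive terms of $(q_k)$ are pairwise coprime, and
$$q_k^2+q_{k+1}^2+q_{k+2}^2=3q_kq_{k+1}q_{k+2},\qquad q_kq_{k+3}=q_{k+1}^2+q_{k+2}^2. \tag{1}$$
Indeed, if $q_k$ is a root of $X^2-3q_{k+1}q_{k+2}X+q_{k+1}^2+q_{k+2}^2$, then $q_{k+3}$ is the other root. This gives (1) by induction. Coprimality is inherited because $q_{k+3}\equiv-q_k$ modulo both $q_{k+1}$ and $q_{k+2}$.

The recurrence also shows by induction that the sequence is nondecreasing, with
$$2q_kq_{k+1}\le q_{k+2}\le3q_kq_{k+1}. \tag{2}$$
In particular $q_{k+1}\ge2q_k$ for $k\ge1$.

Put $\rho_k=q_{k+1}/q_k^\gamma$. Then (2) says that $2\rho_k^{-1/\gamma}\le\rho_{k+1}\le3\rho_k^{-1/\gamma}$. Since $\rho_0=1$ and $3^{1/\gamma}<3^{5/8}<2$, every $\rho_k$ lies in $[1,3]$. That is,
$$q_k^\gamma\le q_{k+1}\le3q_k^\gamma. \tag{3}$$

For $k\ge1$, define $p_k$ by
$$\frac{p_k}{q_k}=\sum_{j=1}^{k-1}(-1)^{j-1}\frac{q_{j-1}}{q_jq_{j+1}}.$$
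By (2), the $j$th term has absolute value between $1/(3q_j^2)$ and $1/(2q_j^2)$. So the series is alternating, with terms strictly decreasing to 0 in absolute value. Hence $\xi$ and all the $p_k/q_k$ lie in $[0,1/2]$, and
$$0<(-1)^{k-1}\Big(\xi-\frac{p_k}{q_k}\Big)<\frac1{2q_k^2}. \tag{4}$$

When an index $k\ge2$ is fixed, we abbreviate
$$x=q_{k-2},\qquad y=q_{k-1},\qquad q=q_k,\qquad p=p_k,\qquad s=(-1)^k.$$
Thus $x^2+y^2=3xyq-q^2$.

**Lemma 1.** *All the $p_k$ are integers. For $k\ge2$ we have $yp\equiv sx$ and $p^2\equiv-1\pmod q$.*

*Proof.* We have $p_1=0$ and $p_2=1$. For $k\ge2$, the definition gives
$$yp=qp_{k-1}+sx,\qquad qp_{k+1}=q_{k+1}p-sy.$$
Suppose that $p_{k-1}$ and $p_k$ are integers, and work modulo $q$. The first relation gives $yp\equiv sx$. Squaring gives $y^2p^2\equiv x^2\equiv-y^2$, so $p^2\equiv-1$. Then
$$q_{k+1}p\equiv-xp\equiv-syp^2\equiv sy,$$
and the second relation shows that $p_{k+1}$ is an integer. ∎

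By Lemma 1 and (4), $\xi$ is irrational.

## 3. Proof of the inequality

For coprime positive integers $m,n$, put
$$\omega(m,n)=\Big\|\frac{2\overline m}{n}\Big\|,\qquad\text{where } m\overline m\equiv1\pmod n.$$

**Lemma 2.** *For $k\ge3$ there is an integer $a$ such that*
$$ax\equiv2s\pmod y\qquad\text{and}\qquad\Big|\frac{p^3}{q^2}-\frac ay\Big|\le\frac5q.$$
*In particular, $\|p^3/q^2\|\ge\omega(x,y)-5/q$.*

*Proof.* Write $yp=sx+e$. Both $e$ and $x^2+y^2$ are divisible by $q$. So, modulo $q^2$,
$$\begin{aligned}
y^3(p^3+3p)&=(sx+e)^3+3y^2(sx+e)\\
&\equiv(sx+3e)(x^2+y^2)+2sxy^2\\
&\equiv3sx^2yq+2sxy^2\\
&\equiv-3sy^3q+2sxy^2.
\end{aligned}$$
Cancelling $y^2$, we obtain an integer $a$ with
$$y(p^3+3p+3sq)=2sx+aq^2. \tag{5}$$

First reduce (5) modulo $y$. Since $q^2\equiv-x^2$, we get $ax^2\equiv2sx$, and hence $ax\equiv2s$.

Next divide (5) by $yq^2$. Since $x\le y$, $0\le p\le q/2$ and $q\ge5$, we get
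$$\Big|\frac{p^3}{q^2}-\frac ay\Big|\le\frac2{q^2}+\frac3{2q}+\frac3q\le\frac5q.\qquad∎$$

For example, when $k=4$, identity (5) reads $5(12^3+36+87)=4+11\cdot29^2$.

**Lemma 3.** *For $k\ge3$ we have $\omega(q_k,q_{k+1})>1/500$.*

*Proof.* Let $\overline m$ be an inverse of $m$ modulo $n$, and $\overline n$ an inverse of $n$ modulo $m$. Then $m\overline m+n\overline n\equiv1\pmod{mn}$. Dividing by $mn$ gives the reciprocity law $\overline m/n+\overline n/m\equiv1/(mn)\pmod1$. Therefore
$$|\omega(m,n)-\omega(n,m)|\le\frac2{mn}. \tag{6}$$

Let $\mu_k$ be the least of the six numbers $\omega(m,n)$, where $m,n$ are distinct members of $\{q_k,q_{k+1},q_{k+2}\}$. For $k=3$ these numbers are nonzero fractions with denominator $5$, $29$ or $433$. So $\mu_3\ge1/433$.

Passing from $k$ to $k+1$ replaces $q_k$ by $q_{k+3}$. For $n\in\{q_{k+1},q_{k+2}\}$ we have $q_{k+3}\equiv-q_k\pmod n$, so
$$\omega(q_{k+3},n)=\omega(q_k,n)\ge\mu_k.$$
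By (6), also $\omega(n,q_{k+3})\ge\mu_k-1/q_{k+3}$. Thus $\mu_{k+1}\ge\mu_k-1/q_{k+3}$, and for all $k\ge3$,
$$\mu_k\ge\frac1{433}-\sum_{j\ge6}\frac1{q_j}\ge\frac1{433}-\frac2{37666}>\frac1{500}.\qquad∎$$

**Proof of the inequality.** Let $\alpha$ be an algebraic integer of degree at most 3 and height $H$. Multiplying its minimal polynomial by a power of $T$ gives a polynomial
$$P(T)=T^3+c_2T^2+c_1T+c_0\in\mathbf Z[T]$$
of height $H$ with $P(\alpha)=0$.

Take the least $k$ such that $q=q_k\ge8000H$. Then $k\ge6$. By (3) and $\gamma<5/3$,
$$q\le3(8000H)^\gamma\le3\cdot20^5H^\gamma<10^7H^\gamma.$$

Since $p^2\equiv-1\pmod q$, we have
$$qP(p/q)\equiv\frac{p^3}{q^2}-\frac{c_2}q\pmod1.$$
Since $|P'|\le3H$ on $[0,1/2]$, (4) gives $|qP(\xi)-qP(p/q)|\le3H/(2q)$. Lemmas 2 and 3 now yield
$$q|P(\xi)|\ge\frac1{500}-\frac5q-\frac Hq-\frac{3H}{2q}\ge\frac1{500}-\frac{8H}q\ge\frac1{1000}.$$
Hence $|P(\xi)|\ge10^{-10}H^{-\gamma}$.

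We may assume that $|\xi-\alpha|\le1/2$. Then the segment from $\xi$ to $\alpha$ lies in the closed unit disc, where $|P'|\le6H$. So
$$|\xi-\alpha|\ge\frac{|P(\xi)|}{6H}\ge10^{-11}H^{-\gamma-1}=10^{-11}H^{-\gamma^2}.\qquad∎$$

## 4. Transcendence by Schmidt's theorem

Schmidt [10] proved the following. *If $\theta_1,\theta_2$ are real algebraic numbers with $1,\theta_1,\theta_2$ linearly independent over $\mathbf Q$, and $\varepsilon>0$, then $n^{1+\varepsilon}\|n\theta_1\|\,\|n\theta_2\|<1$ for only finitely many positive integers $n$.*

By (4) and Lemma 1, both $\|q_k\xi\|$ and $\|q_k\xi^2\|$ are $O(1/q_k)$. So if the irrational number $\xi$ is algebraic, it is quadratic. Let $f\in\mathbf Z[T]$ be its minimal polynomial, with leading coefficient $A>0$.

By Lemma 1, $q_kf(p_k/q_k)+A/q_k$ is an integer, and by (4) it tends to 0. Hence $f(p_k/q_k)=-A/q_k^2<0$ for all large $k$. This is impossible, because $p_k/q_k$ tends to the simple root $\xi$ from alternate sides. The theorem is proved. ∎

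## 5. Transcendence without Schmidt's theorem

This section is independent of Sections 3 and 4. Put
$$z_k=(u_k,v_k)=\Big(\frac{q_{k-1}}{q_k},\frac{q_k}{q_{k+1}}\Big),\qquad\Phi(u,v)=\Big(v,\frac{uv}{1+v^2}\Big),\qquad h(u,v)=\frac{3u^2v^2}{1+v^2+u^2v^2}.$$
The two identities in (1) say that
$$h(z_k)=\frac{q_{k-1}}{q_kq_{k+1}},\qquad\Phi(z_k)=z_{k+1}.$$

Let $D$ be the complex bidisc $|u|,|v|<1/2$, which contains $z_k$ for $k\ge3$. On $D$ we have $|uv/(1+v^2)|\le\frac23|v|$ and $|h|\le|v|$. So $\Phi(D)\subset D$, and the series
$$F=h-h\circ\Phi+h\circ\Phi\circ\Phi-\cdots$$
converges uniformly on $D$ to a holomorphic function. Its terms have rational Taylor coefficients at the origin, and their orders of vanishing there tend to infinity. So $F$ has rational Taylor coefficients. By construction,
$$F+F\circ\Phi=h,\qquad F(z_k)=(-1)^{k-1}\Big(\xi-\frac{p_k}{q_k}\Big)\quad(k\ge3). \tag{7}$$

**Step 1.** *If $E(u,v)$ is a nonzero convergent power series with real coefficients, then $E(z_k)$ is nonzero and of constant sign for large $k$.*

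By (3), we have $u_k\asymp q_k^{-1/\gamma^2}$ and $v_k\asymp u_k^\gamma$. So $u_k^iv_k^j\asymp u_k^{i+\gamma j}$. Since $\gamma$ is irrational, exactly one nonzero term $cu^iv^j$ of $E$ minimizes $i+\gamma j$. Taylor's formula, taken to an order larger than this minimum, gives $E(z_k)\sim cu_k^iv_k^j$.

**Step 2.** *The function $F$ is transcendental over $\mathbf Q(u,v)$.*

Suppose not, and let $F^n+bF^{n-1}+\cdots=0$ be its minimal equation. The map $\Phi$ is birational, so we may compose this equation with $\Phi$. Using (7) and multiplying by $(-1)^n$, we get
$$(F-h)^n-(b\circ\Phi)(F-h)^{n-1}+\cdots=0.$$
This must be the minimal equation again. Comparing coefficients of $F^{n-1}$ gives $b=-nh-b\circ\Phi$. So the rational function $G=-b/n$ satisfies $G+G\circ\Phi=h$, and
$$(F-G)\circ\Phi=-(F-G). \tag{8}$$

Write $G=A/B$ with $A,B\in\mathbf Q[u,v]$. By Step 1, $B(z_k)\ne0$ for large $k$. As $F(z_k)$ is irrational, the series $BF-A$ is nonzero. Step 1, applied to $B$ and $BF-A$, shows that $(F-G)(z_k)$ is nonzero and of constant sign for large $k$. But by (8) its sign alternates, a contradiction.

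**Step 3.** *The number $\xi$ is transcendental.*

Suppose that $\xi$ is algebraic of degree $d$. Choose a positive integer $m$ such that $m\xi$ is an algebraic integer, and put $N=13d$.

A polynomial in three variables, of degree less than $N^2$ in each, has $N^6$ coefficients. There are fewer than $N^6$ monomials $u^iv^j$ with $i+j<N^3$. So linear algebra gives a nonzero such polynomial $R$, with integer coefficients, for which
$$E(u,v)=R(u,v,F(u,v))$$
vanishes to order at least $N^3$ at the origin.

By Step 2, $E\ne0$. By Step 1, the numbers $\beta_k=E(z_k)$ therefore satisfy, for large $k$,
$$0<|\beta_k|\ll u_k^{N^3}\ll q_k^{-N^3/3}.$$
Here and below, implied constants do not depend on $k$.

By (7), $\beta_k=R\big(u_k,v_k,\pm(\xi-p_k/q_k)\big)$ lies in $\mathbf Q(\xi)$. Its conjugates are bounded independently of $k$, because $u_k$, $v_k$ and $p_k/q_k$ are rational numbers in $[0,1]$. Multiplying $\beta_k$ by the integer
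$$(mq_k^2q_{k+1})^{N^2}\ll q_k^{4N^2}$$
gives a nonzero algebraic integer. Its norm is at least 1 in absolute value, so
$$1\ll q_k^{4dN^2}|\beta_k|\ll q_k^{4dN^2-N^3/3}=q_k^{-dN^2/3}.$$
This is false for large $k$. ∎
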